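\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Mean action and linking for pseudo-rotations]{An elementary computation of the
asymptotic mean action and the asymptotic linking number of pseudo-rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bechara Senior, Le Calvez and Pirnapasov proved that the averages defining the asymptotic
mean action and the asymptotic linking number of a $C^1$ irrational pseudo-rotation of the
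disk converge uniformly to the rotation number, provided that the boundary map is $C^1$
conjugate to a rotation. We give a short proof of both statements, which needs no hypothesis
on the boundary map. Generating functions and foliations are replaced by one arc that is
disjoint from its first iterates and a count of repeated letters in a free group.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{The asymptotic mean action}
Let $\D\subset\C$ be the closed unit disk, with the area form $\omega=\frac1\pi\,dx\wedge dy$
of total mass one. Throughout, $f$ is a $C^1$ diffeomorphism of $\D$ with $f^*\omega=\omega$,
and $(f_t)_{t\in[0,1]}$ is an isotopy from the identity to $f$ through homeomorphisms of
$\D$. We prolong the isotopy by $f_{n+t}=f_t\circ f^n$, and we write $\rho\in\R$ for the
rotation number of its restriction to $\partial\D$.

Fix a smooth primitive $\beta$ of $\omega$. The \emph{action} is the function $a:\D\to\R$
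with $da=f^*\beta-\beta$ whose value at a point $p\in\partial\D$ is the integral of $\beta$
along $(f_t(p))_{t\in[0,1]}$. The limit of its Birkhoff averages at a point is the
\emph{asymptotic mean action} of that point, and $\int_\D a\,\omega$ is the \emph{Calabi
invariant}.

\begin{defn}
The map $f$ is an \emph{irrational pseudo-rotation} if it has exactly one periodic point.
\end{defn}

Hutchings \cite{Hu} used embedded contact homology to compare the Calabi invariant with the
mean actions of periodic orbits. Building on this, Pirnapasov \cite{Pi} showed that the
Calabi invariant of a smooth irrational pseudo-rotation is $\rho$. Le Calvez \cite{LC} found
a finite dimensional proof for $C^1$ pseudo-rotations whose boundary map is $C^1$ conjugate
to a rotation. Under the same hypothesis, Bechara Senior, Le Calvez and Pirnapasov \cite{BLP}
obtained the following much stronger conclusion.

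\begin{thm}\label{thm:action}
If $f$ is a $C^1$ irrational pseudo-rotation, then $\frac1n\sum_{i=0}^{n-1}a\circ f^i$
converges to $\rho$ uniformly on $\D$.
\end{thm}

A converse for smooth maps that are not periodic is proved in \cite{ACPS}.

\begin{rem}
We assume nothing about $f|_{\partial\D}$, here or below. This is a real extension of
\cite{BLP}, since Liu, Wang and Yu \cite{LWY} have constructed $C^1$ irrational
pseudo-rotations whose boundary map is a Denjoy counterexample.
\end{rem}

\subsection{The asymptotic orbit linking number}
We measure angles in turns. For $x\neq y$ in $\D$, the \emph{winding number} $W(x,y)$ is the
variation of the argument of $f_t(y)-f_t(x)$ for $t\in[0,1]$. It is continuous in $(x,y)$.
The variation for $t\in[0,n]$ is
\[
W_n(x,y)=\sum_{i=0}^{n-1}W(f^i(x),f^i(y)).
\]
Let $\mathbb{O}\subset\D\times\D$ be the set of pairs of points with disjoint orbits. For
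$(x,y)\in\mathbb{O}$, put
\[
L_n(x,y)=\frac1{n^2}\sum_{p=0}^{n-1}\sum_{q=0}^{n-1}W(f^p(x),f^q(y)).
\]
The limit of $L_n(x,y)$ is the \emph{asymptotic orbit linking number}. The second theorem of
\cite{BLP}, again without its boundary hypothesis, reads as follows.

\begin{thm}\label{thm:link}
If $f$ is a $C^1$ irrational pseudo-rotation, then $L_n$ converges to $\rho$ uniformly on
$\mathbb{O}$.
\end{thm}

Suppose that the isotopy is continuous in the $C^1$ topology, and that the only periodic
point of $f$ is $z_0$. In this case the notion of \emph{right-handed} isotopy used in
\cite{BLP}, which comes from Ghys \cite{Gh}, has two requirements: $\liminf L_n>0$ at every
point of $\mathbb{O}$, and tangent vectors at $z_0$ turn with positive mean speed.
Reversing both signs defines \emph{left-handed} isotopies.

\begin{cor}
Such an isotopy of a $C^1$ irrational pseudo-rotation is right-handed if $\rho>0$ and
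left-handed if $\rho<0$.
\end{cor}

\begin{proof}
Theorem \ref{thm:link} gives the first requirement. The angle through which a tangent vector
$\xi$ at $z_0$ turns in time $n$ is $\lim_{r\to0^+}W_n(z_0,z_0+r\xi)$. By Lemma
\ref{lem:rot} below, its mean speed is $\rho$.
\end{proof}

The proof in \cite{BLP} rests on the construction of \cite{LC}. One extends $f$ to the plane
and studies the gradient flow of a generating function for a high iterate. An invariant disk
of this flow yields a radial foliation, whose winding is then estimated by means of
topological angles. We keep from this argument the principle of playing thin sectors against
a $C^1$ bound, but none of its machinery. The only substantial theorem we quote is Franks'
version of the Poincar\'e--Birkhoff theorem, on which \cite{BLP} also relies.

Our idea is to puncture the plane at $k$ \emph{consecutive points of one orbit}. Let $\ell$
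be the loop formed by the image of the segment $[z_0,x]$ under $f^n$ and the segment
$[f^n(x),z_0]$. Since $f$ is $C^1$, this loop is a product of $O(n)$ Jordan curves. Each of
them may surround all the punctures, so this only bounds the total index of $\ell$ around the
punctures by $O(kn)$. But consecutive points of an orbit lie in different thin sectors.
Hence $\ell$ is also, up to a bounded correction, a product of $n$ loops that each wind
around a single puncture, possibly many times. A loop with both decompositions has total
index $O(n)$, with a constant \emph{independent of $k$}. Dividing by $kn$ gives both theorems.

The ingredients have earlier sources. The arc in Lemma \ref{lem:arc} is a $C^1$ version of
the one found by B\'eguin, Crovisier, Le Roux and Patou \cite{BCLP}, following Kwapisz. The
counting function in Lemma \ref{lem:count} is a quasimorphism of Brooks \cite{Br}. The absence
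of squares in the word of a Jordan curve is known in braid theory, see \cite{BD}.
Quasimorphisms that are bounded on simple loops appear in \cite{Ca,BM}, and Gambaudo and Ghys
\cite{GG} evaluated quasimorphisms on trajectories of surface maps. We prove everything that
we use from these papers.

\medskip
\noindent\textbf{Structure of the article:}
Section 2 recalls the rotation number around the fixed point and proves two lemmas on loops
in a punctured plane. Section 3 constructs the sectors and establishes the index estimate,
Proposition \ref{prop:main}. Section 4 derives Theorems \ref{thm:action} and \ref{thm:link}
from it.

\section{Preliminaries}

From now on $f$ is a $C^1$ irrational pseudo-rotation.

\subsection{Rotation around the fixed point}\label{sec:rot}
An orientation preserving homeomorphism of the open disk with a recurrent point has a fixed
point, by Brouwer's theorem. So the periodic point of $f$ is an interior fixed point $z_0$.
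The boundary map then has no periodic point, and $\rho$ is irrational.

Let $d(\theta)$ be the distance from $z_0$ to $\partial\D$ in the direction
$e^{2\pi i\theta}$. The map $(r,\theta)\mapsto z_0+r\,d(\theta)e^{2\pi i\theta}$ identifies
$\D\setminus\{z_0\}$ with the part $r>0$ of the annulus $A=[0,1]\times\R/\Z$. Since $f$ is
$C^1$, it extends to a homeomorphism $F$ of $A$ isotopic to the identity. The function
$W(z_0,\cdot)$ is a continuous determination of the angular displacement. Hence there is a
lift $\tilde F$ of $F$ to $[0,1]\times\R$ with
\[
\theta\circ\tilde F^n-\theta=W_n(z_0,\cdot)\qquad\text{where } r>0 .
\]
In particular $W(z_0,\cdot)$ extends continuously to $A$ and is bounded. The \emph{rotation
number} of a point is the limit of $(\theta\circ\tilde F^n-\theta)/n$ there, if it exists.

\begin{thm}[Franks \cite{Fr1,Fr2}]
Consider a homeomorphism of the closed annulus that is isotopic to the identity and preserves
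a finite measure of full support, and fix a lift. If two points have rotation numbers
$\rho_1<\rho_2$, then every rational number in $(\rho_1,\rho_2)$ is the rotation number of a
periodic point.
\end{thm}

The following consequence is well known.

\begin{lem}\label{lem:rot}
The sequence $W_n(z_0,\cdot)/n$ converges to $\rho$ uniformly on $A$.
\end{lem}

\begin{proof}
If $|p|=1>|q|$, then $(p-q)/p$ has positive real part. So for $p\in\partial\D$, the number
$W_n(z_0,p)$ is within $1/2$ of the variation of the argument of $f_t(p)$ on $[0,n]$, and $p$
has rotation number $\rho$. If the lemma failed, a limit of empirical measures would be an
$F$-invariant probability measure for which the mean of $W(z_0,\cdot)$ is not $\rho$. By
Birkhoff's theorem, some point would have a rotation number other than $\rho$. Franks'
theorem would then give periodic points with infinitely many rotation numbers. Only one
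rotation number occurs on the circle $r=0$, so $f$ would have a periodic point other than
$z_0$.
\end{proof}

\subsection{Loops in a punctured plane}
Let $Y\subset\C$ be finite and let $\ell$ be a loop in $\C\setminus Y$. Write $\ind(\ell,y)$
for its index around $y$, and put
\[
e_Y(\ell)=\sum_{y\in Y}\ind(\ell,y).
\]

\begin{defn}
An element of $\pi_1(\C\setminus Y)$ is \emph{simple} if it is freely homotopic to a Jordan
curve. It is \emph{peripheral} if it is freely homotopic to a loop lying in a closed Jordan
domain that contains at most one point of $Y$. We denote by $\sigma_Y(\ell)$ the least number
of simple elements whose product is the class of $\ell$, and by $\tau_Y(\ell)$ the least
number of peripheral elements with that product.
\end{defn}

Both numbers are subadditive and invariant under conjugation. They do not change when a
homeomorphism of the plane is applied to both $\ell$ and $Y$. A Jordan curve has index $0$ or
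$\pm1$ around each point, so
\begin{equation}\label{eq:trivial}
|e_Y(\ell)|\le \#Y\cdot\sigma_Y(\ell).
\end{equation}
The next lemma has constants that do not depend on $\#Y$.

\begin{lem}\label{lem:count}
For every $Y$ and $\ell$, we have $|e_Y(\ell)|\le5\,\sigma_Y(\ell)+6\,\tau_Y(\ell)$.
\end{lem}

\begin{proof}
Draw disjoint parallel half-lines $H_y$ from the points $y\in Y$, missing the base point.
Recording signed crossings with them identifies $\pi_1(\C\setminus Y)$ with the free group on
letters $s_y$, and $e_Y$ with the sum of the exponents. Peripheral elements are conjugate to
powers of the $s_y$.

\smallskip
\noindent\underline{Claim}: The cyclically reduced word of a simple element has no two equal
consecutive letters.

\smallskip
Among the polygonal Jordan curves in the free homotopy class that are transverse to the
half-lines, choose one, $c$, with the fewest crossings. It suffices to show that two
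consecutive crossings of $c$ never lie on the same half-line.

Suppose that $p$ and $q$ are consecutive crossings on $H=H_y$, with $p$ farther from $y$. The
arc $\alpha$ of $c$ between them and the segment $[p,q]$ bound an open disk $\Delta$. The
other half-lines, and the part of $H$ beyond $p$, are unbounded connected sets that miss
$\partial\Delta$, so they lie outside $\Delta$. Call \emph{upper} the side of $H$ on which
$\alpha$ leaves $p$. It follows that $\Delta$ lies on the upper side of $[p,q]$. Note that,
away from $p$ and $q$, the curve $c$ can enter or leave $\Delta$ only across this segment.

Suppose first that the two crossings have opposite signs, and choose such a pair with $|p-q|$
minimal. Then $\alpha$ reaches $q$ from the upper side, so $\Delta$ misses $H$ and
$\overline\Delta$ misses $Y$. An arc of $c$ inside $\Delta$ would give a closer pair, so there
is none. Pushing $\alpha$ across $\Delta$ now removes two crossings, a contradiction. Thus no
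such pair exists.

If the two crossings have the same sign, then $\alpha$ reaches $q$ from the lower side, and
the continuation of $c$ past $q$ enters $\Delta$. It must leave $\Delta$ again, and it can do
so only by crossing $[p,q]$ from the upper side to the lower side. In the meantime it meets no
half-line except $H$. This produces two consecutive crossings of $H$ with opposite signs,
which we have excluded. The claim is proved.

\smallskip
For $g$ in the free group, let $\varphi(g)$ be the number of subwords of the form $s_ys_y$ in
the reduced word of $g$, minus the number of subwords of the form $s_y^{-1}s_y^{-1}$. Here $y$
ranges over $Y$ and overlaps are allowed. Then $\varphi(g^{-1})=-\varphi(g)$, and $\varphi$ is
additive up to an error of at most $1$ on a product without cancellation. Any two elements
can be written without cancellation as $g=uv$ and $g'=v^{-1}w$, with $gg'=uw$ also without
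cancellation. Therefore
\begin{equation}\label{eq:defect}
|\varphi(gg')-\varphi(g)-\varphi(g')|\le3 .
\end{equation}
Likewise, if $g=uvu^{-1}$ without cancellation and $v$ is cyclically reduced, then
$|\varphi(g)-\varphi(v)|\le2$. When $g$ is simple, the claim gives $\varphi(v)=0$, so
$|\varphi(g)|\le2$. When $g$ is peripheral, $v=s_y^N$ with $N=e_Y(g)$, and
$|\varphi(v)-N|\le1$, so $|\varphi(g)-e_Y(g)|\le3$. Applying \eqref{eq:defect} to the two
decompositions of $\ell$, we get
\[
|\varphi(\ell)|\le5\,\sigma_Y(\ell)\qquad\text{and}\qquad
|\varphi(\ell)-e_Y(\ell)|\le6\,\tau_Y(\ell).\qedhere
\]
\end{proof}

Call an arc \emph{monotone} if some real linear form is strictly increasing along it. Subarcs
of monotone arcs are monotone, and a compact regular $C^1$ arc is a finite concatenation of
monotone arcs.

\begin{lem}\label{lem:monotone}
If $\ell$ is a concatenation of at most $m$ monotone arcs, then $\sigma_Y(\ell)\le3m$.
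\end{lem}

\begin{proof}
We will use finitely many auxiliary arcs, which depend only on $\ell$ and have empty interior.
Moving $Y$ slightly by a homeomorphism that fixes $\ell$, we may assume that $Y$ misses them.

Let the $i$-th monotone arc $\alpha_i$ go from $p_{i-1}$ to $p_i$. Then $\ell$ is a product of
conjugates of the loops $\alpha_i\cdot[p_i,p_{i-1}]$ and of the triangles $p_0p_{i-1}p_i$. A
triangle is a Jordan curve or is null-homotopic. In suitable affine coordinates, $\alpha_i$
and its chord are graphs over the same interval. Take a third graph with the same endpoints
that lies strictly above both in between. It splits $\alpha_i\cdot[p_i,p_{i-1}]$ into two
Jordan curves.
\end{proof}

\section{Sectors for irrational pseudo-rotations and the index estimate}

We write $\|t\|$ for the distance from $t\in\R$ to $\Z$.

\begin{lem}\label{lem:arc}
For every $N\ge1$ there is an embedded regular $C^1$ arc $\Gamma$ from $z_0$ to $\partial\D$,
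meeting $\partial\D$ only at its endpoint, such that $\Gamma\cap f^j(\Gamma)=\{z_0\}$ for
$1\le j\le N$.
\end{lem}

\begin{proof}
Let $\delta=\frac1N\min_{1\le j\le N}\|j\rho\|$, which is positive. On $[0,1]\times\R$, the
function $\Theta=\frac1n\sum_{i=0}^{n-1}\theta\circ\tilde F^i$ satisfies
$\Theta\circ\tilde F-\Theta=W_n(z_0,\cdot)/n$. By Lemma \ref{lem:rot}, for large $n$ we have
\begin{equation}\label{eq:Theta}
|\Theta\circ\tilde F-\Theta-\rho|<\delta .
\end{equation}
The difference $\Theta-\theta$ is a continuous function on $A$. Replacing it by a close smooth
function, we may assume that $\Theta$ is smooth and that \eqref{eq:Theta} still holds.

Let $c$ be a regular value of $\Theta$ and of its restriction to the boundary. Then
$\Theta^{-1}(c)$ is a compact one-manifold transverse to the boundary. It meets the line $r=0$
in an odd number of points, because $\Theta\to\pm\infty$ as $\theta\to\pm\infty$. So one of
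its components is an arc from $r=0$ to $r=1$. Since $\Theta(r,\theta+1)=\Theta(r,\theta)+1$,
this arc projects injectively to an arc $\Gamma\subset\D$, which is regular at $z_0$ by
transversality.

Suppose that $z\neq z_0$ and $f^j(z)$ both lie on $\Gamma$, with $1\le j\le N$. Then
$\Theta\circ\tilde F^j-\Theta$ takes an integer value at the lifts of $z$. By
\eqref{eq:Theta} this gives $\|j\rho\|<j\delta$, contrary to the choice of $\delta$.
\end{proof}

\begin{lem}\label{lem:paths}
For every $k\ge1$ there are an integer $m_k$ and piecewise $C^1$ paths $P_x$ in $\D$ from
$z_0$ to $x$, one for each $x\neq z_0$, such that:
\begin{enumerate}
\item $P_x$ is a concatenation of at most $m_k$ monotone arcs;
\item $f(P_x)\cup P_{f(x)}$ lies in a closed Jordan domain $S\subset\D$ that satisfies
$S\cap f^j(S)=\{z_0\}$ for $0<j<k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h:\partial\D\to\R/\Z$ be Poincar\'e's semiconjugacy. It is continuous, monotone, of
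degree one, and $h\circ f=h+\rho$. For a closed arc $I\subset\partial\D$, let $|I|$ be the
length of $h(I)$, so that $|f(I)|=|I|$. Put $\eta=\min_{1\le j\le k}\|j\rho\|$. If $|I|<\eta$,
then $I\cap f^j(I)=\emptyset$ for $0<j<k$.

Choose $q$ so that $0,\rho,\dots,(q-1)\rho$ cut $\R/\Z$ into arcs shorter than $\eta/2$. Take
$\Gamma$ from Lemma \ref{lem:arc} with $N=q+k$. The arcs $\Gamma_i=f^i(\Gamma)$, for
$0\le i\le N$, pairwise meet only at $z_0$. Let $p_i\in\partial\D$ be the endpoint of
$\Gamma_i$. An arc $I\subset\partial\D$ with ends $p_i\neq p_{i'}$ bounds, together with
$\Gamma_i$ and $\Gamma_{i'}$, a closed Jordan domain $S(I)$, which we call a \emph{sector}.
By the Schoenflies theorem, some homeomorphism of $\D$ carries all the $\Gamma_i$ to radii.
So $S(I)$ and $S(I')$ meet away from $z_0$ exactly when $I$ meets $I'$. In that case their
union is $S(I\cup I')$, unless $I\cup I'=\partial\D$.

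The arcs $\Gamma_0,\dots,\Gamma_{q-1}$ cut $\D$ into sectors $S(I)$ with $|I|<\eta/2$. Given
$x\neq z_0$, follow the segment from $x$ to $z_0$ until it first meets one of these $q$ arcs,
at a point $x'$. Let $P_x$ run along that arc from $z_0$ to $x'$, and then straight to $x$.
Property (1) holds because only finitely many arcs $\Gamma_i$ are involved.

By construction $P_x$ lies in one sector $S(I_x)$ of this subdivision. The sectors
$f(S(I_x))=S(f(I_x))$ and $S(I_{f(x)})$ both contain $f(x)\neq z_0$. Their union is therefore
a sector $S=S(J)$, where $|J|<\eta$ and the ends of $J$ are among $p_0,\dots,p_q$. For
$0<j<k$, the arc $f^j(J)$ is disjoint from $J$, so $f^j(S)=S(f^j(J))$ meets $S$ only at $z_0$.
\end{proof}

Let $R_x$ be the straight segment from $z_0$ to $x$. For $n\ge1$, consider the loop
\[
\ell_n(x)=f^n(R_x)\cdot R_{f^n(x)}^{-1},
\]
where paths are composed from left to right and the exponent $-1$ reverses a path.

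\begin{prop}\label{prop:main}
There are a constant $C$ depending only on $f$, and constants $C_k$ depending only on $f$ and
$k$, with the following property. For all $k,n\ge1$, all $x\in\D$ and almost every $z\in\D$,
\[
\Big|\sum_{j=0}^{k-1}\ind\big(\ell_n(x),f^j(z)\big)\Big|\le Cn+C_k .
\]
\end{prop}

\begin{proof}
Choose $\varepsilon>0$ such that $Df(w')Df(w)^{-1}$ is at distance less than $1$ from the
identity, in operator norm, whenever $|w-w'|\le\varepsilon$. If $[w,w+v]\subset\D$ and
$0<|v|\le\varepsilon$, then the scalar product with $Df(w)v$ is strictly increasing along
$f([w,w+v])$. So the image under $f$ of any segment in $\D$ is a concatenation of at most
$m=\lceil2/\varepsilon\rceil$ monotone arcs.

Extend $f$ radially to a homeomorphism of $\C$. We may assume that $x\neq z_0$. Put
$x_i=f^i(x)$, take the paths $P$ from Lemma \ref{lem:paths}, and let
\[
Y=\{z,f(z),\dots,f^{k-1}(z)\}.
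\]
The paths $f^{n-i}(R_{x_i})$ and $f^{n-i}(P_{x_i})$, for $0\le i\le n$, have zero area. So for
almost every $z$, the set $Y$ misses them and consists of $k$ distinct points. We must bound
$e_Y(\ell)$, where $\ell=\ell_n(x)$. Let $\ell'=f^n(P_x)\cdot P_{x_n}^{-1}$. In
$\pi_1(\C\setminus Y,z_0)$ we have the telescoping products
\[
\ell=\prod_{i=0}^{n-1}f^{n-1-i}\big(f(R_{x_i})\cdot R_{x_{i+1}}^{-1}\big),
\qquad
\ell'=\prod_{i=0}^{n-1}f^{n-1-i}\big(f(P_{x_i})\cdot P_{x_{i+1}}^{-1}\big).
\]
Each factor of the first product is the image under a homeomorphism of a loop made of at most
$m+1$ monotone arcs. Lemma \ref{lem:monotone} gives $\sigma_Y(\ell)\le3(m+1)n$.

Each factor of the second product lies in a closed Jordan domain $S'=f^{n-1-i}(S)$, with $S$
as in Lemma \ref{lem:paths}(2). Since $S'\cap f^j(S')=\{z_0\}$ for $0<j<k$, this domain
contains at most one point of $Y$. Hence $\tau_Y(\ell')\le n$.

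Finally, the two loops are related by
\[
\ell'=f^n\big(P_x\cdot R_x^{-1}\big)\cdot\ell\cdot\big(R_{x_n}\cdot P_{x_n}^{-1}\big).
\]
By Lemma \ref{lem:monotone}, each of the two outer factors has $\sigma_Y\le b$, where
$b=3(m_k+1)$. Thus $\sigma_Y(\ell')\le3(m+1)n+2b$, and \eqref{eq:trivial} gives
$|e_Y(\ell)-e_Y(\ell')|\le2kb$. Applying Lemma \ref{lem:count} to $\ell'$, we conclude that
\[
|e_Y(\ell)|\le(15m+21)\,n+(2k+10)\,b .\qedhere
\]
\end{proof}

\section{Proof of Main Results}

\begin{proof}[Proof of Theorem \ref{thm:action}]
Let $a_n=\sum_{i=0}^{n-1}a\circ f^i$, so that $da_n=(f^n)^*\beta-\beta$. Integrating along
$R_x$ gives
\[
a_n(x)-a_n(z_0)=\int_{\ell_n(x)}\beta+\int_{R_{f^n(x)}}\beta-\int_{R_x}\beta .
\]
The last two terms are bounded independently of $x$ and $n$. By Green's formula and the
invariance of $\omega$, for every $k\ge1$,
\[
\int_{\ell_n(x)}\beta=\int_\D\ind(\ell_n(x),z)\,\omega(z)
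=\frac1k\int_\D\sum_{j=0}^{k-1}\ind\big(\ell_n(x),f^j(z)\big)\,\omega(z).
\]
Proposition \ref{prop:main} therefore yields
\[
\limsup_{n\to\infty}\ \frac1n\sup_{x\in\D}|a_n(x)-a_n(z_0)|\le\frac Ck .
\]
As $k$ is arbitrary, the oscillation of $a_n/n$ on $\D$ tends to zero. It remains to find the
limit at one point. For $p\in\partial\D$, the number $a_n(p)$ is the integral of $\beta$ along
$(f_t(p))_{t\in[0,n]}$. Since $\int_{\partial\D}\beta=1$, it differs by a bounded amount from
the number of turns made by this path. So $a_n(p)/n\to\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:link}]
Fix $x$ and $n$, and suppose that $y\notin R_x$ and $f^n(y)\notin R_{f^n(x)}$. The map
$(w,t)\mapsto f_t(w)-f_t(y)$ does not vanish on $R_x\times[0,n]$, so its argument has total
variation zero, counted with sign, around the boundary of this rectangle. In other words,
$W_n(x,y)-W_n(z_0,y)$ is the angle swept by $f^n(R_x)$ as seen from $f^n(y)$, minus the angle
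swept by $R_x$ as seen from $y$. A segment sweeps less than half a turn as seen from a point
not on it. Hence
\[
\big|W_n(x,y)-W_n(z_0,y)-\ind(\ell_n(x),f^n(y))\big|\le1 .
\]
With Proposition \ref{prop:main}, this shows that for every $x$ and almost every $y$,
\begin{equation}\label{eq:wind}
\Big|\sum_{j=0}^{k-1}\big(W_n(x,f^j(y))-W_n(z_0,f^j(y))\big)\Big|\le Cn+C_k+k .
\end{equation}
Taking $n=k=1$, and recalling that $W$ is continuous and $W(z_0,\cdot)$ is bounded, we see
that $M=\sup|W|$ is finite.

Now fix $k$. By Lemma \ref{lem:rot} there is $N\ge C_k+k$ with
$|W_N(z_0,\cdot)-N\rho|\le N/k$ everywhere. Dividing \eqref{eq:wind} for $n=N$ by $Nk$, we get
\begin{equation}\label{eq:block}
\Big|\frac1{Nk}\sum_{i=0}^{N-1}\sum_{j=0}^{k-1}W(f^i(x),f^{i+j}(y))-\rho\Big|\le\frac{C+2}k
\end{equation}
for every $x$ and almost every $y$. By continuity in $y$, this holds for every
$(x,y)\in\mathbb{O}$.

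If $(x,y)\in\mathbb{O}$, then all the pairs $(f^p(x),f^q(y))$ lie in $\mathbb{O}$. Averaging
\eqref{eq:block} over those with $0\le p,q<n$ gives
\[
\Big|\frac1{Nk}\sum_{i=0}^{N-1}\sum_{j=0}^{k-1}L_n(f^i(x),f^{i+j}(y))-\rho\Big|\le\frac{C+2}k .
\]
The sums defining $L_n(f^i(x),f^{i+j}(y))$ and $L_n(x,y)$ differ in at most $4n(N+k)$ terms.
Therefore
\[
\sup_{\mathbb{O}}|L_n-\rho|\le\frac{C+2}k+\frac{4M(N+k)}n .
\]
Let $n\to\infty$, and then $k\to\infty$.
\end{proof}

\begin{rem}
The central step of \cite{BLP} is the identity $\int W\,d(\mu\times\nu)=\rho$ for invariant
probability measures $\mu,\nu$ that give no mass to $z_0$. Here it is a consequence of Theorem
\ref{thm:link}. Such measures have no atoms, so $\mathbb{O}$ has full measure for
$\mu\times\nu$, and $W$ has the same integral as every $L_n$.
\end{rem}

\begin{thebibliography}{BCLP04}

\bibitem[ACPS26]{ACPS}
H.~Alizadeh, D.~Cristofaro-Gardiner, A.~Pirnapasov and E.~Shelukhin,
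\emph{The topology of the mean action spectrum}, arXiv:2611.22145.

\bibitem[BD09]{BD}
L.~Bacardit and W.~Dicks, \emph{Actions of the braid group, and new algebraic proofs of
results of Dehornoy and Larue}, Groups Complex. Cryptol. \textbf{1} (2009), 77--129.

\bibitem[BLP23]{BLP}
D.~Bechara Senior, P.~Le Calvez and A.~Pirnapasov, \emph{The asymptotic mean action and the
asymptotic linking number for pseudo-rotations}, arXiv:2312.17087.

\bibitem[BCLP04]{BCLP}
F.~B\'eguin, S.~Crovisier, F.~Le Roux and A.~Patou, \emph{Pseudo-rotations of the closed
annulus: variation on a theorem of J.~Kwapisz}, Nonlinearity \textbf{17} (2004), 1427--1453.

\bibitem[BM19]{BM}
M.~Brandenbursky and M.~Marcinkowski, \emph{Aut-invariant norms and Aut-invariant
quasimorphisms on free and surface groups}, Comment. Math. Helv. \textbf{94} (2019), 661--687.

\bibitem[Bro81]{Br}
R.~Brooks, \emph{Some remarks on bounded cohomology}, Riemann surfaces and related topics,
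Ann. of Math. Stud. \textbf{97}, Princeton Univ. Press, 1981, 53--63.

\bibitem[Cal08]{Ca}
D.~Calegari, \emph{Word length in surface groups with characteristic generating sets},
Proc. Amer. Math. Soc. \textbf{136} (2008), 2631--2637.

\bibitem[Fra88a]{Fr1}
J.~Franks, \emph{Generalizations of the Poincar\'e--Birkhoff theorem}, Ann. of Math. (2)
\textbf{128} (1988), 139--151.

\bibitem[Fra88b]{Fr2}
J.~Franks, \emph{Recurrence and fixed points of surface homeomorphisms}, Ergodic Theory
Dynam. Systems \textbf{8$^*$} (1988), 99--107.

\bibitem[GG04]{GG}
J.-M.~Gambaudo and \'E.~Ghys, \emph{Commutators and diffeomorphisms of surfaces}, Ergodic
Theory Dynam. Systems \textbf{24} (2004), 1591--1617.

\bibitem[Ghy09]{Gh}
\'E.~Ghys, \emph{Right-handed vector fields \& the Lorenz attractor}, Jpn. J. Math.
\textbf{4} (2009), 47--61.

\bibitem[Hut16]{Hu}
M.~Hutchings, \emph{Mean action and the Calabi invariant}, J. Mod. Dyn. \textbf{10} (2016),
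511--539.

\bibitem[LC23]{LC}
P.~Le Calvez, \emph{A finite dimensional proof of a result of Hutchings about irrational
pseudo-rotations}, J. \'Ec. polytech. Math. \textbf{10} (2023), 837--866.

\bibitem[LWY26]{LWY}
Z.~Liu, J.~Wang and P.~Yu, \emph{Non-rigid disk pseudo-rotations in $C^1$ and $C^{1,\beta}$},
arXiv:2610.09986.

\bibitem[Pir21]{Pi}
A.~Pirnapasov, \emph{Hutchings' inequality for the Calabi invariant revisited with an
application to pseudo-rotations}, arXiv:2102.09533.

\end{thebibliography}

\end{document}
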